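\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\V}{\mathsf{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[The cardinality of an interval of semiring varieties]
{The Cardinality of the Interval $[\mathsf{V}(S),\mathsf{V}(S^0)]$: All Possible Values and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S^0$ be the result of adjoining a zero to an additively idempotent semiring $S$.
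Gao, Ren and Zhao asked how many varieties lie between $\V(S)$ and $\V(S^0)$.
We prove that the possible answers are exactly the positive integers, $\aleph_0$ and $2^{\aleph_0}$,
and that each is attained by a finite semiring.
We also prove that the answer cannot be computed from the Cayley tables of $S$.
For every integer $\kappa\geq2$, no algorithm distinguishes the finite semirings for which the interval is a $\kappa$-element chain
from those for which it has the cardinality of the continuum.
It follows that the covering relation between finitely generated varieties of additively idempotent semirings is $\Pi^0_1$-complete,
and that it is undecidable whether $\V(S)$ is finitely based within $\V(S^0)$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an algebra $(S,+,\cdot)$ in which $(S,+)$ is a semilattice,
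$(S,\cdot)$ is a semigroup, and multiplication distributes over addition on both sides. No constants are named.
We write $\V(S)$ for the variety generated by $S$, and $[\mathcal U,\mathcal V]$ for the lattice of varieties between $\mathcal U$ and $\mathcal V$.
The ai-semiring $S^0$ consists of $S$ and a new element $0$ that is neutral for addition and absorbing for multiplication.

Adjoining a zero can change the equational behaviour of a semiring considerably.
Dolinka's original example of a nonfinitely based finite ai-semiring~\cite{dol} arises in this way.
The finite basis property can be lost in passing from $S$ to $S^0$~\cite{zw}, and it can also be gained~\cite{ding}.
Much of this work concerns the semiring $S_7=\{1,a,\infty\}$, in which $1$ is a multiplicative identity, $\infty$ is a multiplicative zero,
$a^2=\infty$, and distinct elements have sum $\infty$.
Both $S_7$ and $S_7^0$ are nonfinitely based~\cite{jrz,wrz}, and the same is now known for every finite ai-semiring whose variety contains $S_7$~\cite{wyw,ys}.

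Jackson, Ren and Zhao~\cite[Problem 7.4]{jrz} asked for the size of $[\V(S_7),\V(S_7^0)]$.
Gao, Ren and Zhao~\cite{grz} showed that it is $2^{\aleph_0}$ and raised the general question.

\begin{problem}[{\cite[Problem 1.3]{grz}}]\label{prob}
Determine the cardinality of $[\V(S),\V(S^0)]$ for a given ai-semiring $S$.
\end{problem}

Earlier work treats particular classes.
The interval is finite when the multiplication of $S$ is idempotent~\cite{pas}.
It has cardinality $2^{\aleph_0}$ when $\V(S)$ contains $S_7$ and satisfies a family of identities built from Kneser hypergraphs~\cite{grz},
and also for the three-element semiring $S_{53}$~\cite{yrg}.
We know of no earlier example in which it is countably infinite.

We determine the values that occur in Problem~\ref{prob} and show that the problem has no algorithmic solution.
\begin{enumerate}[(1)]
\item The cardinalities of the intervals $[\V(S),\V(S^0)]$ are exactly $1,2,3,\ldots$, $\aleph_0$ and $2^{\aleph_0}$.
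Each occurs for a finite $S$ (Theorem~\ref{values}).
\item From a two-counter machine and an integer $\kappa\geq2$ one can compute a finite $S$ with $S_7\in\V(S)$ such that
the interval is a $\kappa$-element chain if the counters are unbounded, and has cardinality $2^{\aleph_0}$ otherwise (Theorem~\ref{main}).
\end{enumerate}
Thus no sufficient condition for a continuum, including that of~\cite{grz}, can be improved to a decidable criterion, even for semirings whose varieties contain $S_7$.
Covering and relative finite basability are undecidable as well (Corollary~\ref{undec}).

For general finite algebras, undecidability results about varieties go back to McKenzie~\cite{mck}.
For finite ai-semirings, the closest result we know is Jackson's theorem that the finite basis problem is NP-hard~\cite{jac}.
That paper also reports a recent undecidability proof for finite semigroups, and notes that the semigroups involved carry no evident idempotent addition.
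Our proofs use none of these results, but we borrow McKenzie's general idea that a successful computation can be written as a term which collapses the structure around it.
Our semirings are built from Pol\'ak's syntactic semirings~\cite{pol}, and the continuum comes from independent identities, as in~\cite{grz}.
The main difficulty is the upper bound: to show that an interval is finite, one must control every identity of $S$.

Section~2 translates the problem into the language of finite automata.
Section~3 constructs the semirings in (2), and Section~4 determines their intervals.
Section~5 gives a countably infinite interval.

We now fix notation. Let $X$ be a countably infinite set of variables.
For an alphabet $\Sigma$, the nonempty finite subsets of $\Sigma^+$ form the free ai-semiring $P_f(\Sigma^+)$~\cite{kp}.
A \emph{term} is an element of $P_f(X^+)$, regarded as a sum or as a set of words.
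The set of variables in a term $\bu$ is $c(\bu)$, and the length of a word $\bp$ is $|\bp|$.
A word is \emph{linear} if no variable occurs in it twice.

The \emph{inequality} $\bv\preceq\bu$ is the identity $\bu\approx\bu+\bv$.
Every identity is equivalent to finitely many inequalities $\bp\preceq\bu$ in which $\bp$ is a word. Put
\[
D_\bp(\bu)=\{\bw\in\bu\mid c(\bw)\subseteq c(\bp)\}.
\]
Whenever we say that $\bp\preceq D_\bp(\bu)$ holds, it is understood that $D_\bp(\bu)$ is nonempty.

\begin{proposition}[{\cite[Proposition 1.5]{wrz}}]\label{zero}
The semiring $S^0$ satisfies $\bp\preceq\bu$ if and only if $S$ satisfies $\bp\preceq D_\bp(\bu)$.
\end{proposition}

In particular, $A\in\V(S)$ implies $A^0\in\V(S^0)$.

\section{From languages to the interval $[\V(S),\V(S^0)]$}

Let $L\subseteq\Sigma^+$. Call $U,U'\in P_f(\Sigma^+)$ equivalent if
\[
\lambda U\rho\subseteq L\iff\lambda U'\rho\subseteq L\qquad\text{for all }\lambda,\rho\in\Sigma^*.
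\]
This is a congruence, and the quotient $A(L)$ is the \emph{syntactic semiring} of $L$; see~\cite{pol}.
The class of $U$ depends only on the image of $U$ in the syntactic monoid of $L$.
So if $L$ is regular, then $A(L)$ is finite and can be computed from an automaton for $L$.
We say that $L$ satisfies an inequality if $A(L)$ does, and that $L$ \emph{refutes} it otherwise.

An \emph{interpretation} in $L$ is a triple $(\varphi,\lambda,\rho)$, where $\varphi\colon P_f(X^+)\to P_f(\Sigma^+)$ is a homomorphism and $\lambda,\rho\in\Sigma^*$.
It \emph{accepts} a term $\bu$ if $\lambda\varphi(\bu)\rho\subseteq L$.
We call the words of $\varphi(x)$ the \emph{choices} for $x$.
A word of $\varphi(\bp)$ arises by making a choice at each position of $\bp$, and different occurrences of one variable may receive different choices.

\begin{lemma}\label{lang}
A language $L$ satisfies $\bp\preceq\bu$ if and only if every interpretation in $L$ that accepts $\bu$ also accepts $\bp$.
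If $L$ is an intersection of inverse images of languages $L_i$ under semigroup homomorphisms, then $L$ satisfies every inequality satisfied by all the $L_i$.
\end{lemma}

\begin{proof}
The first statement says that $\varphi(\bu)$ and $\varphi(\bu)\cup\varphi(\bp)$ are equivalent for all $\varphi$.
For the second, compose an interpretation with each of the homomorphisms.
\end{proof}

Our examples have the form $S=T^0\times B$. Proposition~\ref{zero} gives the following.

\begin{lemma}\label{prod}
Let $S=T^0\times B$.
\begin{enumerate}[$(1)$]
\item $S$ satisfies $\bp\preceq\bu$ if and only if $T$ satisfies $\bp\preceq D_\bp(\bu)$ and $B$ satisfies $\bp\preceq\bu$.
\item $S^0$ satisfies $\bp\preceq\bu$ if and only if both $T$ and $B$ satisfy $\bp\preceq D_\bp(\bu)$.
\end{enumerate}
\end{lemma}

Call $\bp\preceq\bu$ \emph{extra} if it holds in $S$ and fails in $S^0$.
The members of $[\V(S),\V(S^0)]$ are exactly the varieties defined within $\V(S^0)$ by sets of extra inequalities.
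We say that one extra inequality \emph{implies} another if it does so within $\V(S^0)$.
To separate extra inequalities we use the languages
\[
K(\bu)=\{\bp\in c(\bu)^+\mid S^0\text{ satisfies }\bp\preceq\bu\}.
\]

\begin{lemma}\label{closure}
The semiring $A(K(\bu))$ belongs to $\V(S^0)$. It fails every extra inequality $\bp\preceq\bu$ with $c(\bp)\subseteq c(\bu)$.
\end{lemma}

\begin{proof}
Suppose that $S^0$ satisfies $\bw\preceq\bv$ and that $\lambda\varphi(\bv)\rho\subseteq K(\bu)$.
Then $S^0$ satisfies $\lambda\varphi(\bw)\rho\preceq\lambda\varphi(\bv)\rho\preceq\bu$, so $\lambda\varphi(\bw)\rho\subseteq K(\bu)$.
The second statement holds because $\bu\subseteq K(\bu)$ and $\bp\notin K(\bu)$.
\end{proof}

\section{Counter programs and their semirings}

A \emph{program} is a digraph $\Gamma$ with vertices $2,3,\ldots,g-1$, where $g\geq5$, in which every vertex $s\geq4$ is labelled $+$, $-$ or $0$.
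We require that $2\to3$ be an arc, and that no other arc be incident with $2$ or enter $3$.
A \emph{run} is a sequence $(s_0,n_0),\ldots,(s_m,n_m)$ in which $s_0,\ldots,s_m$ is a directed walk starting at $2$,
the $n_i$ are nonnegative integers, $n_i=0$ for $i\leq1$, and for $i\geq2$
\[
n_i=n_{i-2}+1,\qquad n_i=n_{i-2}-1\qquad\text{or}\qquad n_i=n_{i-2}=0,
\]
according as $s_i$ is labelled $+$, $-$ or $0$.
The program is \emph{bounded} if only finitely many integers $n_i$ occur in its runs.

\begin{lemma}\label{minsky}
The set of unbounded programs is $\Pi^0_1$-hard. In particular, it is undecidable.
\end{lemma}

\begin{proof}
A Turing machine can be effectively simulated by a deterministic two-counter machine started with empty counters~\cite{min}.
Add a step counter before coding all counters by prime powers.
The two counters are then unbounded exactly when the Turing machine does not halt.

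Each transition of the counter machine increments a counter, decrements it, or finds it to be zero.
Replace the transition by a path with four vertices, the first and third serving the first counter and the other two the second.
Label the two vertices of the counter concerned $(+,+)$, $(-,-)$ or $(0,0)$, respectively, and label the other two $(+,-)$.
Join these paths according to the flow of control, and join the vertex $3$ to the paths that leave the initial state.
A run follows the computation with both counters doubled, and gets stuck within four steps if it selects a transition that is not enabled.
So the program is bounded if and only if the counters are.
\end{proof}

Fix a program $\Gamma$ and an integer $d\geq1$. We first define an automaton that checks runs locally.

Let $\Omega$ be the set of subsets of $\{\alpha,\beta,\zeta,\omega\}$, and put $\Sigma=\Omega\cup\{\#\}$.
The elements of $\Omega$ are called \emph{colours}, and those containing $\omega$ are \emph{final}.
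For colours $u,v$, write $u\leadsto v$ unless $\alpha\in u$ and $\beta\in v$.
A triple $(u,s,v)$ is \emph{admissible} in the following cases:
\begin{itemize}
\item $s=3$ and $\zeta\in v$;
\item $s$ is labelled $+$ and $u\leadsto v$;
\item $s$ is labelled $-$ and $v\leadsto u$;
\item $s$ is labelled $0$ and $\zeta\in u\cap v$.
\end{itemize}

The automaton has two absorbing states $\top$ and $\bot$.
The other states, called \emph{live}, are the initial state $\iota$ and the tuples $(v;j)$ and $(u,s,v;j)$, where $u,v\in\Omega$, $s$ is a vertex and $0\leq j<g$.
The letter $\#$ fixes $\iota$. In any other live state it increases $j$ by one, leading to $\bot$ when $j$ reaches $g$.
A colour $w$ acts as follows:
\begin{align*}
\iota&\mapsto(w;0)&&\text{if $w$ is not final},\\
(v;2)&\mapsto(v,2,w;0)&&\text{if }\zeta\in w,\\
(u,s,v;j)&\mapsto(v,j,w;0)&&\text{if $s\to j$ is an arc and $(u,j,w)$ is admissible}.
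\end{align*}
In the last two lines the target is replaced by $\top$ if $w$ is final. All remaining transitions from live states lead to $\bot$.

Let $H=\{w\in\Sigma^+\mid\iota\cdot w=\top\}$. Thus $H$ consists of the words with a prefix
\begin{equation}\label{prefix}
\#^a\,v_{-1}\,\#^{s_0}v_0\,\#^{s_1}v_1\cdots\#^{s_m}v_m\qquad(a,m\geq0),
\end{equation}
where $s_0,\ldots,s_m$ is a walk from $2$, $\zeta\in v_0$, the triples $(v_{i-2},s_i,v_i)$ with $1\leq i\leq m$ are admissible, and $v_m$ is the only final colour.
The definition gives three properties.
\begin{enumerate}[({A}1)]
\item Let $o$ be live. If $w$ contains a final colour, then $o\cdot w\in\{\top,\bot\}$. Otherwise $o\cdot w\neq\top$.
\item If $w$ contains at least two colours and $o\cdot w$, $o'\cdot w$ are both live, then they are equal.
\item We have $\iota\cdot\#=\iota$, and $o\cdot\#^g=\bot$ for every live $o\neq\iota$. No other transition enters $\iota$, and $\iota\cdot v\neq\top$ for $v\in\Omega$.
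\end{enumerate}

Choose an integer $k$ greater than $d$, than $3g+20$, and than the orders of the syntactic monoids of $H$ and $\#^g\{\#,0,1\}^*\#^g$.
Take distinct variables $z_1,\ldots,z_k$ and put
\[
Z=\{z_1,\ldots,z_k\},\qquad z=z_1,\qquad\bq=z_1z_2\cdots z_k.
\]
Fix distinct even rearrangements $\be_1,\ldots,\be_{d-1}$ of $\bq$, all different from $\bq$. For $1\leq i\leq d$ define the term
\[
\Delta_i=\{z_2,\ldots,z_k\}\cup\{z_1z_2,z_2z_3,\ldots,z_{k-1}z_k\}\cup\bigl(Z^k\setminus\{\bq,\be_i,\ldots,\be_{d-1}\}\bigr).
\]
So $\Delta_i=\Delta_1\cup\{\be_1,\ldots,\be_{i-1}\}$. For $j=0,1,2$, consider the word of length $k+1$
\[
\bff_j(x,y)=z^g\,x\,z^{g+j}\,y\,z^{k-2g-j-1}.
\]
It begins and ends with $z^g$. We write $f_j(u,v)$ for the same expression with $\#,u,v$ in place of $z,x,y$.

A \emph{track of length $n\geq0$} is a set of words
\[
\bff_0(x_{-1},x_0),\qquad\bff_1(x_i,x_{i+1})\quad(0\leq i<n),\qquad\bff_2(x_n,x_{n+1}),
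\]
where the variables $x_i$ need not be distinct.
A word is \emph{defective} if it has length greater than $k+1$ and begins and ends with $z^g$, or if it is $\bff_j(x,y)$ with $z\in\{x,y\}$.

We need four kinds of languages.
\begin{enumerate}[(a)]
\item Over $\Sigma$, let $L_1=H\cup F$, where $F$ consists of $\#$, $\#^2$, $\#^k$ and the following words with $u,v\in\Omega$:
\[
f_0(u,v)\ \ (\omega\notin u,\ \zeta\in v),\qquad f_1(u,v)\ \ (u\leadsto v),\qquad f_2(u,v)\ \ (\omega\in u).
\]
\item Over $\{\#,0,1\}$, let $L_2$ consist of all nonempty words except the following: the letter $\#$;
the words of length greater than $k+1$ that begin and end with $\#^g$;
the words $f_j(u,v)$ with $\#\in\{u,v\}$;
and the words $f_0(u,0)$, $f_1(1,0)$, $f_2(1,v)$ with $u,v\in\{0,1\}$.
\item For $D\subseteq Z^+$, let $M(D)$ be the language over $Z\cup\{*\}$ consisting of $D$ and all words that contain $*$.
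\item For $\bp\in Z^+$, let $C(\bp)=Z^+\setminus\{\bp\}$.
\end{enumerate}
Let $T$ be the direct product of $S_7$ and the syntactic semirings of
\[
L_1,\qquad L_2,\qquad M(\Delta_i\cup\{\bq\})\ \ (1\leq i\leq d),\qquad M(\Delta_d\setminus\{\bw\})\ \ (\bw\in\Delta_1),
\]
and of all $C(\bp)$ such that $|\bp|\leq k$ and $\bp$ is not a rearrangement of $\bq$.

Next take the alphabet $\{(z,\#)\}\cup\bigl(\{z_2,\ldots,z_k,*\}\times\{0,1\}\bigr)$, with coordinate projections $\pi$ and $\pi'$, and put
\[
N_i=\pi^{-1}(M(\Delta_i))\cap\pi'^{-1}(L_2),\qquad B=A(N_1)\times\cdots\times A(N_d).
\]
Finally, let
\[
S=S(\Gamma,d)=T^0\times B.
\]
This semiring is finite and computable from $\Gamma$ and $d$, and $S_7\in\V(S)$. It is fixed until the end of Section~4.

The first lemma rests on the pigeonhole argument for permuting long products in a finite semigroup; compare~\cite{rr}.

\begin{lemma}\label{rules}
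\begin{enumerate}[$(1)$]
\item The languages $L_1$ and $L_2$ satisfy $\be\preceq\Delta_1$ for every $\be\in Z^k$.
\item $T$ satisfies $\bq\preceq\Delta_1$.
\item $T$ and $B$, and hence $S^0$, satisfy $\be_j\preceq\Delta_1+\be_{j+1}$ for $1\leq j\leq d-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the left side $\be$ is an even rearrangement of $\bq$.
Transposing two of its letters then gives a word of $\Delta_1$. This settles the commutative semiring $S_7$.
By Lemma~\ref{lang}, it remains to treat the languages defining $T$ and, for (3), the languages $M(\Delta_i)$.

Let $L$ be one of them. Suppose that $w=\lambda y_1\cdots y_k\rho\notin L$, where $y_1,\ldots,y_k$ are choices for the successive letters of $\be$.
We must show that the interpretation does not accept the right side.
This is so if interchanging two of the $y_i$ gives a word outside $L$, and in particular if two of the $y_i$ coincide.

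Let $L$ be $L_1$ or $L_2$. If $|w|\leq k+1$, then at least $k-1>|\Sigma|$ of the $y_i$ are letters, so two coincide.
On longer words, $L$ agrees with $H$ or with the complement of $\#^g\{\#,0,1\}^*\#^g$.
Two of the $y_i$ have the same image in the syntactic monoid of that language, and we interchange them.

If $L=C(\bp)$, then $w=\bp$. Hence the $y_i$ are letters and two coincide.

Let $L=M(D)$, so that $w\in Z^+\setminus D$. If $|w|>k$, any interchange works.
We are left with the case where $\lambda$ and $\rho$ are empty and the choices define a permutation of $Z$.
A nonidentical permutation sends some $z_jz_{j+1}$ outside $D$. For the identical permutation we have $\be\notin D$.
If $D=\Delta_d\setminus\{\bw\}$, then $\bw\in\Delta_1$ is not accepted.
In the other cases $\be=\be_j$ with $j\geq i$, and $\be_{j+1}$ is not accepted.
\end{proof}

\begin{lemma}\label{reject}
An interpretation in $L_2$ with $\lambda,\rho$ empty and $\#\in\varphi(z)$ accepts no defective word and no track.
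\end{lemma}

\begin{proof}
Fix one choice for each variable, taking $\#$ for $z$. The image of a defective word lies outside $L_2$ by definition.
If a track were accepted, each of its words would have an image $f_j(u,v)$ with $u,v\in\{0,1\}$.
Then $x_0,x_1,\ldots,x_n$ would successively receive the value $1$. But $f_2(1,v)\notin L_2$.
\end{proof}

For $1\leq i\leq d$ and $n\geq0$, let $\bu_{i,n}$ be the sum of $\Delta_i$ and a track of length $n$ on distinct variables $x_{-1},\ldots,x_{n+1}$ outside $Z$.
Let $\tau_{i,n}$ be the inequality $\bq\preceq\bu_{i,n}$.

\begin{proposition}\label{shape}
Each $\tau_{i,n}$ is extra. Conversely, after renaming variables, every extra inequality has the form $\bq\preceq\bu$, where
$\Delta_1\subseteq D_\bq(\bu)\subseteq\Delta_d$ and $\bu$ contains a defective word or a track.
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that $T$ satisfies $\bp\preceq\bs$, that an interpretation in $N_j$ accepts $\bs$, and that $w\in\lambda\varphi(\bp)\rho$ is not in $N_j$.
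Since $L_2$ and $M(\Delta_j\cup\{\bq\})$ satisfy $\bp\preceq\bs$, we have $\pi'(w)\in L_2$ and $\pi(w)\in M(\Delta_j\cup\{\bq\})$. Hence
\begin{equation}\label{goal}
\pi(w)=\bq.
\end{equation}

By Lemma~\ref{rules}, $T$ satisfies $\bq\preceq\Delta_i$.
If an interpretation in $N_j$ accepted $\bu_{i,n}$ but not $\bq$, then \eqref{goal} would make $\lambda,\rho$ empty and give $(z,\#)\in\varphi(z)$.
This contradicts Lemma~\ref{reject}. So $\tau_{i,n}$ holds in $S$.
The substitution $z\mapsto(z,\#)$, $z_j\mapsto(z_j,0)$ for $j\geq2$, shows that $N_d$ refutes $\bq\preceq\Delta_i$. So $\tau_{i,n}$ fails in $S^0$.

Now let $\bp\preceq\bu$ be extra and put $\bs=D_\bp(\bu)$. Then $\bp\notin\bs$, $T$ satisfies $\bp\preceq\bs$, and some $N_j$ refutes it.
By \eqref{goal}, $|\bp|\leq k$, so we may rename the variables of $\bp$ into $Z$.
As $C(\bp)$ refutes $\bp\preceq\bs$, the word $\bp$ is a rearrangement of $\bq$, and we may take $\bp=\bq$.
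By \eqref{goal} again, $\lambda$ and $\rho$ are empty and each $z_i$ has a choice that projects to $z_i$. Therefore $\bs\subseteq\Delta_j$.
If some $\bw\in\Delta_1$ were missing from $\bs$, then $M(\Delta_d\setminus\{\bw\})$ would refute $\bq\preceq\bs$. Thus $\Delta_1\subseteq\bs\subseteq\Delta_d$.

Suppose that $\bu$ contains neither a defective word nor a track.
Put $\varepsilon(x)=1$ if $\bu$ contains words $\bff_0(x_{-1},x_0)$ and $\bff_1(x_i,x_{i+1})$ $(0\leq i<n)$ with $x_n=x$, for some $n\geq0$. Put $\varepsilon(x)=0$ otherwise.
Map $z$ to $(z,\#)$, each other $x\in Z$ to $(x,\varepsilon(x))$, and each $x\notin Z$ to $(*,\varepsilon(x))$.
The first projection sends $\bu$ into $M(\Delta_d)$.
The second sends $\bu$ into $L_2$: the word $z$ is not in $\bu$, there are no defective words,
the images $f_0(u,0)$ and $f_1(1,0)$ are excluded by the definition of $\varepsilon$, and an image $f_2(1,v)$ would complete a track.
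So $\bu$ is mapped into $N_d$ while $\bq$ is not. This is impossible, because $B$ satisfies $\bq\preceq\bu$.
\end{proof}

From now on, extra inequalities are written in this form.
The \emph{level} of $\bq\preceq\bu$ is the least $i$ with $D_\bq(\bu)\subseteq\Delta_i$.
If the level is $i>1$, then $\be_{i-1}\in\bu$. By Lemma~\ref{rules}(3), $S^0$ satisfies $\Delta_i\preceq\bu$ whenever the level is $i$.

\section{Finite chains and continuum intervals}

The next lemma is the heart of the construction. It uses a run of $\Gamma$ to turn an arbitrary track into a word that can be substituted for every variable outside $Z$.

\begin{lemma}\label{key}
Suppose that $\Gamma$ is unbounded and that $\bq\preceq\bu$ is extra.
There is a word $\bh$ such that $S^0$ satisfies $\bp\preceq\bu$ whenever $\bp$ is a product of letters from $Z$ and at least one factor $\bq\bh$.
\end{lemma}

\begin{proof}
If $\bu$ contains a defective word, let $\bh$ be that word and put $\bs=\Delta_1+\bh$.
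Otherwise $\bu$ contains a track, say of length $n$, and we let $\bs$ be the sum of $\Delta_1$ and this track.
The largest integer in a run grows by at most one at each step.
So there is a run $(s_0,n_0),\ldots,(s_m,n_m)$ with $n_m=n$ and $\{n_0,\ldots,n_m\}=\{0,\ldots,n\}$. Put
\[
\bh=z^g\,x_{-1}\,z^{s_0}x_{n_0}\,z^{s_1}x_{n_1}\cdots z^{s_m}x_{n_m}\,\bff_2(x_n,x_{n+1}).
\]
In both cases $\bs\subseteq\bu$, $c(\bs)=c(\bp)$ and $|\bp|>k+1$, and $\bp$ begins and ends with $g$ letters from $Z$.
It suffices to prove that $T$ and $B$ satisfy $\bp\preceq\bs$.
By Lemma~\ref{lang}, we have to consider $S_7$ and the languages of types (a)--(d).

If the value of $\bs$ in $S_7$ is not $\infty$, then all its words have the same value.
Since $z_2,z_2^k\in\bs$, this value is $1$, and every variable of $\bp$ has value $1$.
The languages of type (d) contain all words of length greater than $k$.
If an interpretation in $M(D)$ does not accept $\bp$, then $\lambda,\rho\in Z^*$ and every variable of $\bs$ has a choice in $Z^+$.
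It then does not accept the words of $\bs$ of length greater than $k$.

It remains to treat $L_2$ and $L_1$. Take an interpretation in one of them that accepts $\bs$, and let $Y=\varphi(z_1)\cup\cdots\cup\varphi(z_k)$.
By Lemma~\ref{rules}(1), the language contains $\lambda Y^k\rho$.

\smallskip
\emph{The language $L_2$.}
Suppose that $\bp$ is not accepted. Then some word of $\lambda\varphi(\bp)\rho$ begins and ends with $\#^g$.
So there are $y',y''\in Y^g$ such that $\lambda y'$ begins and $y''\rho$ ends with $\#^g$.
For each $y\in Y$, the word $\lambda y'y^{k-2g}y''\rho$ belongs to $L_2$ and therefore has length at most $k+1$.
It follows that $Y$ consists of letters and $|\lambda\rho|\leq1$. Consequently $\#\in Y$ and $\lambda,\rho\in\#^*$.
Since $\#^{k+1}=f_0(\#,\#)\notin L_2$, both $\lambda$ and $\rho$ are empty.
Since $z_2,\ldots,z_k\in\bs$ and $\#\notin L_2$, we obtain $\#\in\varphi(z)$. This contradicts Lemma~\ref{reject}.

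\smallskip
\emph{The language $L_1$.}
We show that $\lambda\varphi(\bp)\rho\subseteq H$. Put $o=\iota\cdot\lambda$. We may assume that $o\neq\top$.
Call a word $\bv$ a \emph{piece} if $z^g\bv z^g$ is a prefix of a word of $\bs$ of length greater than $k$.
In both cases above, $\bh$ is a product of pieces and powers of $z$ in which each piece is immediately preceded and followed by $z^2$.

\textbf{Case 1.} Every word of $Y$ contains a colour.

Words of $F$ contain at most two colours. So $H$ contains $\lambda Y^k\rho$, and also $\lambda\varphi(\bw)\rho$ for every $\bw\in\bs$ with $|\bw|>k$.
No prefix of these words leads from $\iota$ to $\bot$. In particular, $o$ is live.

Let $P$ be the set of live states of the form $o'\cdot y_1y_2$, where $o'$ is any state and $y_1,y_2\in Y$.
Define $P'\subseteq P$ in the same way with $y_1,y_2\in\varphi(z)$.
If $o'\cdot y_1y_2$ is live, then $y_1y_2$ contains no final colour.
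For $2\leq\ell\leq k$, the state $o\cdot y_1^{\ell-1}y_2$ is then neither $\bot$ nor $\top$, and by (A2) it equals $o'\cdot y_1y_2$.
Hence $P\subseteq o\cdot Y^2$, $P\subseteq o\cdot Y^k$ and $P'\subseteq o\cdot\varphi(z)^g$. For every piece $\bv$ we obtain
\[
o\cdot Y^2\subseteq P\cup\{\top\},\qquad P\cdot Y\subseteq P\cup\{\top\},\qquad P'\cdot\varphi(\bv z^2)\subseteq P'\cup\{\top\},\qquad P\cdot\rho\subseteq\{\top\}.
\]
Read a word of $\varphi(\bp)$ from $o$. Each piece is preceded by $z^2$, so it is entered from a state in $P'\cup\{\top\}$.
The first three inclusions show that we finish in $P\cup\{\top\}$, and the last shows that $\rho$ then leads to $\top$.

\textbf{Case 2.} The set $Y$ contains a power $t$ of $\#$.

The only word of $F$ with a factor $\#^{k-1}$ is $\#^k$. So for each $y\in Y$,
\begin{equation}\label{power}
\lambda yt^{k-1}\rho\in H\cup\{\#^k\}.
\end{equation}
By (A3), $o\cdot y\in\{\iota,\top\}$. Taking $y=t$ gives $o=\iota$, and so
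\begin{equation}\label{neutral}
\iota\cdot Y\subseteq\{\iota,\top\}.
\end{equation}
If $\varphi(z)$ contains no power of $\#$, then $\iota\cdot\varphi(z)=\{\top\}$.
In that case we are done, since only letters of $Z$ precede the first $z$ in $\bp$. So assume that $t\in\varphi(z)$.

Suppose first that $\iota\cdot\rho=\top$. Then $\rho$ is nonempty.
For $\bw\in\bs$ with $|\bw|>k$, the words of $\lambda\varphi(\bw)\rho$ are too long to lie in $F$, so they lie in $H$.
Choosing $t$ for $z$ and using (A3), we get $\iota\cdot\varphi(\bv)\subseteq\{\iota,\top\}$ for every piece $\bv$.
With \eqref{neutral}, this gives $\iota\cdot\varphi(\bp)\rho=\{\top\}$.

Suppose now that $\iota\cdot\rho\neq\top$. Then \eqref{power} with $y=t$ shows that $\lambda,\rho$ are empty and $t=\#$.
By \eqref{neutral} and (A3), no colour belongs to $Y$, and it is enough to prove that $\varphi(\bh)\subseteq H$.
We use the fact that a word of $F$ of length greater than $k$ has length $k+1$ and contains exactly two colours.

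If $\bh$ is defective, then every word of $\varphi(\bh)$ either has length greater than $k+1$, or has length $k+1$ and at most one colour.
It belongs to $L_1$, and hence to $H$.

Finally, let $\bh$ come from a track. Take $w\in\varphi(\bh)$, and let $y$ be the choice made for the displayed occurrence of $x_{-1}$.

Assume that $y\notin\Omega$. For every $y'\in\varphi(x_0)$, the word $\#^gy\#^gy'\#^{k-2g-1}$ lies in $L_1$ but not in $F$, so it lies in $H$.
By (A1) and (A3), either $\iota\cdot y=\top$, or $\iota\cdot y=\iota$ and $\iota\cdot\varphi(x_0)=\{\top\}$.
Since $\bh$ begins with $z^gx_{-1}z^2x_0$, it follows from \eqref{neutral} that $w\in H$.

Assume that $y\in\Omega$. Let $\bff_j(x,x')$ belong to the track, and let $v\in\varphi(x)$ be a colour.
The word $\#^gv\#^g$ leads from $\iota$ to $\bot$.
So if we make these choices for the prefix $z^gxz^g$, every way of making the remaining choices gives a word of $F$.
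Therefore $\varphi(z)=\{\#\}$, $\varphi(x')\subseteq\Omega$, and $f_j(v,v')\in F$ for all $v'\in\varphi(x')$.
Apply this successively along the track, starting from $y$. We find that:
\begin{itemize}
\item $y$ is not final, and all choices for $x_0,\ldots,x_n$ are colours;
\item all choices for $x_0$ contain $\zeta$, and all choices for $x_n$ are final;
\item $v\leadsto v'$ whenever $v\in\varphi(x_i)$, $v'\in\varphi(x_{i+1})$ and $0\leq i<n$.
\end{itemize}
Because $\bh$ was built from a run, the prefix of $w$ ending at its first final colour has the form \eqref{prefix}. Thus $w\in H$.
\end{proof}

For the lower bounds we use the semirings $A_{i,n}=A(K(\bu_{i,n}))$.
By Lemma~\ref{closure}, $A_{i,n}$ belongs to $\V(S^0)$ and fails $\tau_{i,n}$.

\begin{lemma}\label{test}
If $A_{i,n}$ fails an extra inequality $\bq\preceq\bu$, then there is a substitution $\psi$ of words for variables that fixes each variable in $Z$ and maps $\bu$ into $K(\bu_{i,n})$.
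\end{lemma}

\begin{proof}
Take an interpretation in $K(\bu_{i,n})$ that accepts $\bu$, and a word $\bw\in\lambda\varphi(\bq)\rho$ outside $K(\bu_{i,n})$.
In $S$ we have $\bw\preceq\lambda\varphi(\bu)\rho\preceq\bu_{i,n}$, so $\bw\preceq\bu_{i,n}$ is extra.
By Proposition~\ref{shape}, $\bw$ is linear of length $k$, and $\bu_{i,n}$ contains $x^k$ for every $x\in c(\bw)$ as well as every two-letter factor of $\bw$.
The powers force $c(\bw)=Z$, and the factors then force $\bw=\bq$.
Hence $\lambda,\rho$ are empty and $z_j\in\varphi(z_j)$ for all $j$.
Let $\psi$ fix $Z$ and send each other variable to one of its choices.
\end{proof}

\begin{lemma}\label{bounded}
Suppose that $n$ exceeds every integer occurring in a run of $\Gamma$.
Then $A_{1,n}$ satisfies $\tau_{1,n'}$ for all $n'\neq n$. It also satisfies every extra inequality in at most $n$ variables.
\end{lemma}

\begin{proof}
Put $K=K(\bu_{1,n})$ and $X_n=\{x_{-1},\ldots,x_{n+1}\}$. Call the pairs $(x_i,x_{i+1})$ with $0\leq i<n$ \emph{steps}.
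For each pair $(a,b)\in X_n^2$ that is not a step, let $\theta_{a,b}$ send every variable of $Z$ to $\#$, and send $x\in X_n$ to the colour that contains
\[
\alpha\text{ iff }x=a,\qquad\beta\text{ iff }x=b,\qquad\zeta\text{ iff }x=x_0,\qquad\omega\text{ iff }x=x_n.
\]
Then $\theta_{a,b}(\bu_{1,n})\subseteq F$. Since $A(L_1)\in\V(S^0)$, it follows that $\theta_{a,b}(K)\subseteq L_1$.
Note that $\theta_{a,b}(a)\leadsto\theta_{a,b}(b)$ is false.

Suppose that $\bp\in K$ and $|\bp|>k+1$. Then every $\theta_{a,b}(\bp)$ has a prefix \eqref{prefix}.
The positions of $\#$ and of the final colours do not depend on $(a,b)$.
So neither do the walk $s_0,\ldots,s_m$ and the variables $y_0,\ldots,y_m$ that are sent to $v_0,\ldots,v_m$.
We have $y_i=x_0$ for $i\leq1$, and $y_m=x_n$.
For $i\geq2$, admissibility under all the $\theta_{a,b}$ means that $(y_{i-2},y_i)$ is a step, that $(y_i,y_{i-2})$ is a step, or that $y_i=y_{i-2}=x_0$,
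according as $s_i$ is labelled $+$, $-$ or $0$.
The subscripts of these variables therefore give a run that reaches $n$, a contradiction. So all words of $K$ have length at most $k+1$.

Next suppose that $\bff_j(x,y)\in K$ for variables $x,y$.
Its images have no prefix \eqref{prefix}, so they all lie in $F$. Hence $x,y\in X_n$.
Moreover, $y=x_0$ if $j=0$, the pair $(x,y)$ is a step if $j=1$, and $x=x_n$ if $j=2$.

Now let $A_{1,n}$ fail an extra inequality $\bq\preceq\bu$, and take $\psi$ from Lemma~\ref{test}.
By the last two paragraphs, $\bu$ has no defective word, so it contains a track.
For any track in $\bu$, say on $x'_{-1},\ldots,x'_{n'+1}$, the bound on lengths shows that $\psi$ sends these variables to variables.
Then $\psi(x'_i)=x_i$ for $0\leq i\leq n'$, and $\psi(x'_{n'})=x_n$.
So $n'=n$, and $\bu$ has more than $n$ variables.
\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a program, let $d\geq1$, and let $S=S(\Gamma,d)$.
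\begin{enumerate}[$(1)$]
\item If $\Gamma$ is unbounded, then $[\V(S),\V(S^0)]$ is a chain with exactly $d+1$ elements, and a single identity defines $\V(S)$ within $\V(S^0)$.
\item If $\Gamma$ is bounded, then the power set of a countably infinite set order-embeds in $[\V(S),\V(S^0)]$.
The interval has cardinality $2^{\aleph_0}$, and no finite set of identities defines $\V(S)$ within $\V(S^0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\bq\preceq\bu'$ and $\bq\preceq\bu$ be extra, of levels $i'\leq i$.
Take $\bh$ from Lemma~\ref{key} applied to $\bu$. Let $\psi$ fix $Z$ and send every other variable to $\bq\bh$.
The words of $D_\bq(\bu')$ are fixed by $\psi$ and belong to $\Delta_i$, and $S^0$ satisfies $\Delta_i\preceq\bu$.
Lemma~\ref{key} covers the images of all other words of $\bu'$.
So $S^0$ satisfies $\psi(\bu')\preceq\bu$. Since $\psi(\bq)=\bq$, the inequality $\bq\preceq\bu'$ implies $\bq\preceq\bu$.

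Let $\mathcal V_j$ be defined within $\V(S^0)$ by the extra inequalities of level at least $j$. We have shown that the interval consists of
\[
\V(S)=\mathcal V_1\subseteq\mathcal V_2\subseteq\cdots\subseteq\mathcal V_{d+1}=\V(S^0),
\]
and that $\tau_{1,0}$ defines $\mathcal V_1$.
The semiring $A_{i,0}$ fails $\tau_{i,0}$, so it is not in $\mathcal V_i$.
For $j\geq i$, the language $M(\Delta_i\cup\{\bq\})$ refutes $\be_j\preceq\Delta_i$, and hence $\be_j\notin K(\bu_{i,0})$.
By Lemma~\ref{test}, $A_{i,0}$ satisfies all extra inequalities of level greater than $i$. Thus every inclusion is proper.

(2) Let $I$ be the infinite set of integers to which Lemma~\ref{bounded} applies.
For $Q\subseteq I$, let $\mathcal W_Q$ be generated by $S$ and the semirings $A_{1,n}$ with $n\in Q$.
It lies in the interval, and for $n\in I$ it satisfies $\tau_{1,n}$ exactly when $n\notin Q$.
So $Q\mapsto\mathcal W_Q$ is an order embedding. There are only $2^{\aleph_0}$ sets of identities, which gives the upper bound.
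Finally, any finite set of extra inequalities holds in $A_{1,n}$ for large $n$, although $A_{1,n}\notin\V(S)$.
\end{proof}

\begin{corollary}\label{undec}
Let finite ai-semirings be given by their Cayley tables.
\begin{enumerate}[$(1)$]
\item For each integer $\kappa\geq2$, no decidable class contains all $S$ whose interval $[\V(S),\V(S^0)]$ is a $\kappa$-element chain and no $S$ whose interval has cardinality $2^{\aleph_0}$.
In particular, it is undecidable whether the interval has $\kappa$ elements, whether it is finite, and whether it is countable.
\item It is undecidable whether $\V(S)$ is finitely based within $\V(S^0)$.
\item The problem of deciding whether $\V(A)$ covers $\V(A')$ is $\Pi^0_1$-complete, even when $A=(A')^0$.
\end{enumerate}
All three statements remain true for semirings whose varieties contain $S_7$.
\end{corollary}

\begin{proof}
Lemma~\ref{minsky} and Theorem~\ref{main} give (1), (2) and the hardness in (3).
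Membership of a finite algebra in a finitely generated variety is decidable, and every subvariety of $\V(A)$ is generated by its finite members.
So $\V(A)$ covers $\V(A')$ exactly when $\V(A')\subsetneq\V(A)$ and no finite $A''$ satisfies $\V(A')\subsetneq\V(A'\times A'')\subsetneq\V(A)$.
This is a $\Pi^0_1$ condition.
\end{proof}

The restriction $\kappa\geq2$ is necessary, since the interval has one element exactly when $S^0\in\V(S)$.

\section{A countably infinite interval}

In this section $S$, $T$ and $B$ denote new semirings. Let $E=0^*10^*$, and put
\[
T=A(E)\times A\bigl(0\{0,1\}^*\bigr)\times A\bigl(\{0,1\}^*0\bigr),
\]
where all three languages are over $\{0,1\}$. The first factor is isomorphic to $S_7$.

A \emph{transversal} of a term $\bs$ is a set $Q\subseteq c(\bs)$ such that each word of $\bs$ has exactly one occurrence of a variable from $Q$.
If an interpretation in $E$ accepts $\bs$, then all choices for a given variable of $\bs$ contain the same number of letters $1$.
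These numbers either all vanish or define a transversal.
Hence, as in \cite[Proposition 5.5]{jrz}, $E$ satisfies $\bp\preceq\bs$ if and only if $c(\bp)\subseteq c(\bs)$ and every transversal of $\bs$ has exactly one occurrence in $\bp$.
The semiring $T$ satisfies $\bp\preceq\bs$ if and only if, in addition, the first variable of $\bp$ begins some word of $\bs$ and the last variable of $\bp$ ends some word of $\bs$.

Take letters $\mathsf a,\mathsf b,\mathsf m,\mathsf n,*$, and call the first three \emph{marks}. Put
\[
G=\mathsf a\,\mathsf n^*\mathsf b\,\mathsf n^*\mathsf m\ \cup\ \mathsf m\,\mathsf n^*\mathsf a\,\mathsf n^*\mathsf b,
\qquad G'=G\ \cup\ \mathsf a\,\mathsf n^*\mathsf m\,\mathsf n^*\mathsf b.
\]
A word over $\{\mathsf a,\mathsf b,\mathsf m,\mathsf n\}$ lies in $G'$ exactly when it contains each mark once, begins with $\mathsf a$ or $\mathsf m$, and ends with $\mathsf m$ or $\mathsf b$.
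By Lemma~\ref{lang}, $G'$ satisfies every inequality of $T$.
Over the alphabet $\{\mathsf a,\mathsf b,\mathsf m,\mathsf n,*\}\times\{0,1\}$, with projections $\pi$ and $\pi'$, define
\[
L=\{w\mid\pi'(w)\in E,\text{ and }\pi(w)\text{ lies in }G\text{ or contains }*\}.
\]
Let $B=A(L)$ and $S=T^0\times B$.

\begin{lemma}\label{ends}
Suppose that $c(\bs)=c(\bp)$, that $T$ satisfies $\bp\preceq\bs$, and that an interpretation in $L$ accepts $\bs$ but not $\bp$.
Let $x$ and $y$ be the first and last variables of $\bp$. Then:
\begin{enumerate}[$(1)$]
\item $\lambda$ and $\rho$ are empty;
\item there is a variable $m$ such that $\{x\}$, $\{y\}$, $\{m\}$ are transversals of $\bs$, and every word of $\bs$ begins with $x$ or $m$ and ends with $m$ or $y$;
\item no word of $\bs$ begins with $x$ and ends with $y$;
\item every term $\bu$ such that $D_\bp(\bu)=\bs$ and $B$ satisfies $\bp\preceq\bu$ has no transversal.
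\end{enumerate}
\end{lemma}

\begin{proof}
Take $w\in\lambda\varphi(\bp)\rho$ outside $L$, and retain only the choices used in $w$.
Since $E$ satisfies $\bp\preceq\bs$, we have $\pi'(w)\in E$. So $\pi(w)$ contains no $*$ and is not in $G$.
It follows that $\pi(\lambda\varphi(\bs)\rho)\subseteq G$, and hence $\pi(w)\in G'\setminus G$.
Thus $\pi(w)$ begins with $\mathsf a$ and ends with $\mathsf b$, which no word of $G$ does.

If $\lambda$ is nonempty, take a word of $\bs$ that ends with $y$ and make the same last choice as in $w$.
The resulting projection begins with $\mathsf a$ and ends with $\mathsf b$, a contradiction. The argument for $\rho$ is symmetric. This proves (1).

For each mark, the variables whose choices contain it form a transversal of $\bs$.
Since $c(\bs)=c(\bp)$, every transversal of $\bs$ is a single variable that occurs once in $\bp$.
For the marks $\mathsf a$ and $\mathsf b$ these variables are $x$ and $y$. Taking $m$ to be the variable for $\mathsf m$ gives (2).

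If $x=y$, then $\bp=x\in\bs$, which is impossible. So a word as in (3) has length at least two.
Making the same first and last choices as in $w$ again gives a contradiction.

For (4), let $Q$ be a transversal of $\bu$. Give each variable outside $c(\bp)$ the single choice $(*,0)$.
Then change second coordinates so that each choice for a variable in $Q$ contains one letter $1$, and the other choices contain none.
The new interpretation accepts $\bu$ but not $\bp$, a contradiction.
\end{proof}

\begin{lemma}\label{wqo}
In every infinite sequence of extra inequalities of $S$, some member implies a later one.
\end{lemma}

\begin{proof}
Let $\bp\preceq\bu$ be extra and put $\bs=D_\bp(\bu)$. Then $c(\bs)=c(\bp)$ and Lemma~\ref{ends} applies. Fix $x,y,m$ as in that lemma.
Let $I$ be the set of variables that occur exactly once in every word of $\bs$. The transversals of $\bs$ are the singletons in $I$, and $\bu$ has none.

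The \emph{type} of $v\in c(\bp)$ records which of the following hold:
$v\in I$; $v=x$; $v=y$; $v=m$; $v$ begins a word of $\bu$; $v$ ends a word of $\bu$.
The \emph{pattern} of a word $\bw\in\bs$ consists of the types of its first and last variables and the truth value of $c(\bw)\subseteq I$.
There are finitely many types and patterns.
By Dickson's lemma, the sequence contains $\bp\preceq\bu$ and a later member $\bp'\preceq\bu'$ in which the same types and patterns occur,
and such that $\bp'$ has at least as many variables of each type as $\bp$. We mark the data of the later member by primes.

Define a substitution $\psi$ as follows.
\begin{itemize}
\item For each type occurring in $I$, distribute the variables of $I'$ of that type among the variables of $I$ of that type, using each once and giving each recipient at least one.
Send $v\in I$ to a product of the variables it receives. In particular, $x,y,m$ are sent to $x',y',m'$.
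\item Send $v\in c(\bp)\setminus I$ to $v'\bv v'$, where $v'$ has the type of $v$ and $\bv$ is a product of all variables of $c(\bp')\setminus I'$.
\item Send $v\notin c(\bp)$ to $x'\bh y'$, where $\bh$ is a product of all variables of $\bu'$.
\end{itemize}
We claim that $S^0$ satisfies $\psi(\bw)\preceq\bu'$ for every $\bw\in\bu$.

If $\bw\notin\bs$, then $c(\psi(\bw))=c(\bu')$. The first variable of $\psi(\bw)$ begins a word of $\bu'$, and its last variable ends one.
As $\bu'$ has no transversal, $T$ satisfies $\psi(\bw)\preceq\bu'$. So does $B$, by Lemma~\ref{ends}(2).

If $\bw\in\bs$, choose $\bw'\in\bs'$ with the same pattern. Then $\psi(\bw)$ and $\bw'$ have the same first variable and the same last variable.
Each variable of $I'$ occurs exactly once in $\psi(\bw)$.
If $c(\bw)\subseteq I$, then $\psi(\bw)$ is a rearrangement of $\bw'$, and $T$ satisfies $\psi(\bw)\preceq\bw'$.
Otherwise $c(\psi(\bw))=c(\bs')$, and $T$ satisfies $\psi(\bw)\preceq\bs'$.
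In either case $B$ satisfies the same inequality by Lemma~\ref{ends}(3). This proves the claim.

Hence $\bp\preceq\bu$ implies $\psi(\bp)\preceq\bu'$. The word $\psi(\bp)$ has the same variables as $\bp'$, begins with $x'$ and ends with $y'$.
Now $T$ satisfies $\bp'\preceq\bs'+\psi(\bp)$, and so does $B$ by Lemma~\ref{ends}(3).
This inequality therefore holds in $S^0$, and $\bp'\preceq\bu'$ follows.
\end{proof}

\begin{proposition}\label{countable}
The interval $[\V(S),\V(S^0)]$ has cardinality $\aleph_0$.
\end{proposition}

\begin{proof}
A variety in the interval that is not finitely based within $\V(S^0)$ would give an infinite sequence of extra inequalities, none implied by its predecessors.
Lemma~\ref{wqo} excludes this, so the interval is countable.

For $n\geq1$, take distinct variables $x,y,m,v,v_1,\ldots,v_n$ and put
\[
\bv_n=v_1\cdots v_n,\qquad\bp_n=x\bv_nmy,\qquad\bs_n=x\bv_nym+m\bv_nxy.
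\]
Let $\sigma_n$ be $\bp_n\preceq\bs_n+v^2$. The semiring $T$ satisfies $\bp_n\preceq\bs_n$.
An interpretation in $L$ refuting $\sigma_n$ would have empty $\lambda,\rho$ by Lemma~\ref{ends}(1).
It could not accept $v^2$, because $E$ contains no square. So $S$ satisfies $\sigma_n$.

Let $R_n\subseteq c(\bp_n)^+$ consist of the rearrangements of $\bp_n$ that begin with $x$ and end with $m$, or begin with $m$ and end with $y$.
It is the intersection of one inverse image of $E$ for each variable and the inverse image of $L$ under
\[
x\mapsto(\mathsf a,1),\qquad y\mapsto(\mathsf b,0),\qquad m\mapsto(\mathsf m,0),\qquad v_i\mapsto(\mathsf n,0).
\]
So $A(R_n)\in\V(S)$ and $A(R_n)^0\in\V(S^0)$.
Since $\bs_n\subseteq R_n$ and $\bp_n\notin R_n$, Proposition~\ref{zero} shows that $A(R_n)^0$ fails $\sigma_n$.
For $n'>n$, the words of $\bs_{n'}$ are too long to be accepted by an interpretation in $R_n$, so $A(R_n)^0$ satisfies $\sigma_{n'}$.
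The varieties $\V(S\times A(R_n)^0)$ are therefore pairwise distinct members of the interval.
\end{proof}

\begin{thm}\label{values}
For a cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[$(1)$]
\item $[\V(S),\V(S^0)]$ has cardinality $\kappa$ for some ai-semiring $S$;
\item $[\V(S),\V(S^0)]$ has cardinality $\kappa$ for some finite ai-semiring $S$;
\item $\kappa$ is a positive integer, $\aleph_0$ or $2^{\aleph_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
An interval of varieties in a countable signature is countable or has cardinality $2^{\aleph_0}$~\cite[Lemma 3.2]{abt}.
Indeed, the corresponding equational theories form a closed subset of the Cantor space of all sets of identities. So (1) implies (3).

Assume (3). The value $1$ is attained by $S=A^0$ for any finite $A$, by Proposition~\ref{zero}.
Theorem~\ref{main} provides every integer $\kappa\geq2$ and $2^{\aleph_0}$, and Proposition~\ref{countable} provides $\aleph_0$.
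So (3) implies (2), which clearly implies (1).
\end{proof}

\section{Conclusion}

Theorem~\ref{values} lists the possible answers to Problem~\ref{prob}, and Corollary~\ref{undec} shows that no algorithm selects the correct one for a finite semiring.
In Theorem~\ref{main} the two outcomes are as far apart as possible: with $d=1$, either $\V(S^0)$ covers $\V(S)$, or continuum many varieties lie between them.
The semirings involved are very large, so the theorem leaves room for classifications of small or commutative semirings.

Three questions remain open here.
First, we have shown that countability of the interval is undecidable, but we have not found its exact complexity, nor whether having exactly $\aleph_0$ elements is decidable.
Second, Corollary~\ref{undec}(2) concerns finite bases relative to $\V(S^0)$.
It does not settle when the finite basis property itself passes between $S$ and $S^0$, which is the last part of \cite[Problem 7.4]{jrz}.
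Third, our reduction says nothing about the whole subvariety lattice of $\V(S(\Gamma,d))$, which always has cardinality $2^{\aleph_0}$ because it contains $[\V(S_7),\V(S_7^0)]$.
It would be interesting to know whether the number of subvarieties of the variety generated by a finite ai-semiring is computable.

\end{document}
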